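\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\PIL}{{\rm PIL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Projected inventory level policies for lost-sales systems with general demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lost-sales inventory system with a lead time under the policy which keeps the expected stock at the arrival of each order at a fixed level. For a given lost-sales penalty this policy is known to become optimal as the lead time grows if the demand is exponential. We prove this for every demand distribution with a finite mean, with an exponentially small optimality gap. We also remove the distributional assumption from the corresponding result for large penalties. If the variance is finite, the policy is asymptotically optimal whenever one of the two parameters is large compared with the other. In addition, with a suitable level its cost never exceeds twice the optimum, whatever the demand distribution, the lead time and the costs.
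\end{abstract}

\vspace{0.1in}\noindent
AMS 2020 Subject classification: Primary 90B05; Secondary 60G40, 60K25.

\section{Introduction}
The subject of this paper is a stock which is reviewed periodically, is replenished with a delay of $L$ periods, and loses all the demand that it cannot serve at once. If $D_t$ is the demand in period $t$ and $q_t$ is the order arriving at its start, then the stock left at its end is
\begin{equation}\label{eq:lindley}
J_t=(J_{t-1}+q_t-D_t)^+.
\end{equation}
Thus $J_t$ is a controlled random walk reflected at $0$, and the amount of reflection is the lost demand. A unit in stock costs $h$ per period and a lost unit costs $p$. One wants to minimize the long-run average cost; Section~\ref{sec:model} contains the precise formulation.

The model goes back to Karlin and Scarf~\cite{karlin_scarf}. It is one of the basic models of inventory theory and is notoriously hard, because the optimal order depends on the whole vector of outstanding orders. We refer to~\cite{zipkin} and the survey~\cite{bijvank_vis} for the large literature on heuristics. Rigorous guarantees for explicit policies are mostly of three kinds. Base-stock policies become optimal as $p\to\infty$, under a condition on the tail of the demand~\cite{huh}. Constant orders become optimal as $L\to\infty$~\cite{goldberg}, and they do so exponentially fast~\cite{xin_goldberg}. The dual-balancing policy of~\cite{levi} costs at most twice the optimum. Capped base-stock policies~\cite{xin_capped} combine the first two properties at the price of a second parameter; see also~\cite{xin_179} for a continuous-review model with Poisson demand.

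Van Jaarsveld and Arts~\cite{vja} introduced the \emph{projected inventory level} (PIL) policy. It has a single parameter $U$, and each order is chosen so that the conditional mean of the stock just after its arrival equals $U$. In their numerical experiments it outperforms the classical heuristics. They prove that it is asymptotically optimal as $p\to\infty$ under a distributional assumption, and as $L\to\infty$ when the demand is exponential. The latter result rests on the fact that for exponential demand a PIL policy improves on any constant order. Moradi, Arts and Drent~\cite{moradi} carry out this improvement approximately, and so treat demand with a finite second moment when the penalty is large as well as the lead time. To our knowledge the case of general demand and an arbitrary fixed penalty has remained open, and no worst-case guarantee for the policy is known.

We settle both questions. First we show that the best PIL policy costs at most twice the optimum, for every demand distribution with a finite mean and all $L$, $h$ and $p$. This matches the guarantee for dual balancing. The proof places the problem between two selection problems for one random walk. The lost sales of an arbitrary policy are at least what can be collected from the walk by stopping rules. The lost sales of a PIL policy are at most what can be collected by choosing intervals with full knowledge of the path.

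The same two bounds give asymptotic optimality. With no assumption beyond a finite mean, the optimality gap decays exponentially as $L\to\infty$, and the relative gap vanishes as $p\to\infty$. For demand with a finite variance the two parameters may vary together: the relative gap is exponentially small in $hL/p$ for all $p\geq h$, and it also vanishes as $p/(L+1)\to\infty$. Finally, we show that the improvement property used in~\cite{vja} does not extend to general demand. For every $L\geq1$ a constant order can be strictly cheaper than all PIL policies.

Section~\ref{sec:prelim} sets up the model and recalls what we need about reflection. The two bounds and the factor $2$ are established in Section~\ref{sec:ratio}, and Section~\ref{sec:asymptotic} deals with asymptotic optimality.

\section{Preliminaries}\label{sec:prelim}
Time is discrete, and $(s,t]$ stands for the set of integers $s+1,\ldots,t$. The lead time $L\geq0$ is an integer, and we put $n=L+1$.

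\subsection{The lost-sales model}\label{sec:model}
Let $D_t$, $t\in\mathbb Z$, be independent copies of a non-negative random variable $D$ with mean $\mu<\infty$. We exclude the trivial case of a constant $D$. Write $\F_t=\sigma(D_s:s\leq t)$ and
\[M_k=D_1+\cdots+D_k-k\mu.\]
The order arriving at the start of period $t$ is placed at the start of period $t-L$. Hence a \emph{policy} $\pi$ is a sequence of non-negative random variables $q_t$, $t\geq1$, such that $q_t$ is $\F_{t-n}$-measurable. The system starts empty, and period $1$ is the first in which an order can arrive. So $J_0=0$ and $J_t$ is given by~(\ref{eq:lindley}). The stock facing the demand $D_t$ is $I_t=J_{t-1}+q_t$. The cumulative orders, sales and lost sales are
\[Q_t=\sum_{s=1}^tq_s,\qquad S_t=\sum_{s=1}^t\min(I_s,D_s),\qquad K_t=\sum_{s=1}^t(D_s-I_s)^+.\]
They satisfy
\begin{equation}\label{eq:cumulative}
J_t=Q_t-S_t,\qquad S_t=\min(S_{t-1}+D_t,Q_t),\qquad S_t+K_t=D_1+\cdots+D_t.
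\end{equation}
For $h,p>0$ the cost of $\pi$ is
\[C(\pi)=\limsup_{T\to\infty}\frac1T\,\e\Big(h\sum_{t=1}^TJ_t+pK_T\Big),\]
and $\OPT$ is its infimum over all policies. Never ordering shows that $\OPT\leq p\mu$.

Under a constant order $q_t=r<\mu$ the stock is the waiting time in a single-server queue. By Spitzer's formula and Kingman's bound, see~\cite{asmussen}, $\e J_t$ increases to the finite limit
\begin{equation}\label{eq:constant}
y=\sum_{k\geq1}\frac1k\,\e(kr-D_1-\cdots-D_k)^+\leq\frac{{\rm Var}(D)}{2(\mu-r)}.
\end{equation}
The cost of this policy is $hy+p(\mu-r)$.

\subsection{The PIL policy and its basic properties}
The PIL policy with level $U\geq0$ is defined by
\[q_t=U-\e[J_{t-1}\,|\,\F_{t-n}],\]
so that $\e[I_t\,|\,\F_{t-n}]=U$. Equivalently,
\begin{equation}\label{eq:Q}
Q_t=U+\e[S_{t-1}\,|\,\F_{t-n}].
\end{equation}
These orders are non-negative, as observed in~\cite{vja}. Here is a short argument. For $t\leq n$ the conditioning in~(\ref{eq:Q}) has no effect, and so $U=Q_1\leq\cdots\leq Q_n$. Let $t=j+n$ with $j\geq1$ and assume that $Q_1\leq\cdots\leq Q_{t-1}$. These variables are $\F_{j-1}$-measurable. By~(\ref{eq:cumulative}), $S_{t-2}$ is obtained from $S_{j-1}$ in $L$ steps with ceilings $Q_j,\ldots,Q_{j+L-1}$ and demands independent of $\F_{j-1}$. Likewise, $S_{t-1}$ is obtained from the larger value $S_j$ in $L$ steps with the larger ceilings $Q_{j+1},\ldots,Q_{j+L}$ and demands independent of $\F_j$. Therefore $\e[S_{t-1}|\F_j]\geq\e[S_{t-2}|\F_{j-1}]$, that is, $Q_t\geq Q_{t-1}$.

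From~(\ref{eq:cumulative}) we have $K_t=\max(K_{t-1},D_1+\cdots+D_t-Q_t)$. Substitution of~(\ref{eq:Q}) gives a closed recursion for the lost sales:
\begin{equation}\label{eq:K}
K_t=\max\Big\{K_{t-1},\ \e[K_{t-1}\,|\,\F_{t-n}]+\sum_{s=\max(1,t-L)}^t(D_s-\mu)-(U-\mu)\Big\}.
\end{equation}
By induction $K_t$ is convex and non-increasing in $U$, and hence so is the \emph{loss rate}
\[\lambda(U)=\limsup_{T\to\infty}\e K_T/T.\]
Since $\e J_t=U-\mu+\e(K_t-K_{t-1})$, the cost of the policy is
\begin{equation}\label{eq:cost}
C_U=h(U-\mu)+(h+p)\lambda(U).
\end{equation}
We write $\PIL=\inf_{U\geq0}C_U$. Choosing the level is thus a convex problem in one variable.

\subsection{Two-sided reflection}\label{sec:reflection}
Given $\ell\in[0,\mu]$, we always put $r=\mu-\ell$ and consider the random walk with drift $\ell$ defined by
\[X(s,t]=\sum_{i=s+1}^t(D_i-r),\qquad P_k=\max_{0\leq i\leq k}X(0,i].\]
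Let $B>0$ and reflect the walk $-X$ in $[0,B]$, that is, put $W_0=0$ and
\begin{equation}\label{eq:two_sided}
W_t=\min\{B,(W_{t-1}+r-D_t)^+\}=-X(0,t]+V^-_t-V^+_t.
\end{equation}
Here $V^-$ and $V^+$ are the cumulative amounts added at $0$ and removed at $B$. It is immediate that
\begin{equation}\label{eq:crossing}
X(s,t]-B\leq V_t^--V_s^-,\qquad 0\leq s\leq t.
\end{equation}
We also need the standard exponential estimate for the rate of $V^-$, compare with~\cite{loss_rates}. Suppose that $\beta>0$ and $\e e^{\beta(r-D)}\leq1$. By convexity of the exponential function,
\[e^{\beta W_t}\leq e^{\beta(W_{t-1}+r-D_t)}+\beta(V^-_t-V^-_{t-1})-\beta e^{\beta B}(V^+_t-V^+_{t-1}).\]
Taking expectations and summing, we get $e^{\beta B}\e V_T^+\leq\e V_T^-$. On the other hand, $\e V_T^--\e V_T^+\leq T\ell+B$ by~(\ref{eq:two_sided}). Consequently
\begin{equation}\label{eq:rate}
\limsup_{T\to\infty}\frac{\e V_T^-}{T}\leq\ell+\frac{\ell}{e^{\beta B}-1}.
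\end{equation}

\section{The approximation ratio}\label{sec:ratio}
We summarize an arbitrary policy by its mean stock $z$ and its loss rate $\ell$, and derive a family of constraints on this pair. Then we bound the loss rate of a PIL policy in terms of the same random walk. The comparison of the two is made in Section~\ref{sec:two}.

\subsection{A lower bound for all policies}
Let
\[G_m=\max_{0\leq k\leq\min(m,n)}X(m-k,m]\]
be the largest increment of the walk over at most $n$ steps ending at time $m$.

\begin{lem}\label{lem:lower}
For every policy $\pi$ of finite cost there exist $z\geq0$ and $\ell\in[0,\mu]$ such that $hz+p\ell\leq C(\pi)$ and
\begin{equation}\label{eq:stopping}
\e(G_\tau-z)^+\leq\ell\,\e\tau
\end{equation}
for every bounded stopping time $\tau$ of the sequence $D_1,D_2,\ldots$
\end{lem}

The idea is to read the demands backwards in time. When we stop, the earlier demands have not been looked at. They alone determine the supply for the next $n$ periods, and so this supply can be replaced by its mean. For deterministic $\tau$ this is the use of Jensen's inequality found in~\cite{xin_goldberg}, see also~\cite{xin_179}. Random $\tau$ will be needed for large penalties.

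\begin{proof}
Let $T\to\infty$ along a subsequence on which $T^{-1}\sum_{t\leq T}\e J_t$ and $T^{-1}\e K_T$ converge, and call the limits $z$ and $\ell$. Then $hz+p\ell\leq C(\pi)$ and $T^{-1}\e S_T\to r$.

Suppose that $\tau\leq N$. For $m\leq N$ and a vector $y=(y_k)_{0\leq k\leq\min(m,n)}$ put
\[\phi_m(y)=\e\Big[\max_k(D_{m-k+1}+\cdots+D_m-y_k)^+;\ \tau=m\Big].\]
This function is finite, convex and non-increasing in each coordinate. For $t\geq N$ let $\tau_t$ be the result of applying the stopping rule $\tau$ to the sequence $D_t,D_{t-1},\ldots$ Fix $m$ and write $j=t-m$. The event $\{\tau_t=m\}$ is determined by $D_{j+1},\ldots,D_t$, which are independent of $\F_j$. For $k\leq\min(m,n)$ the variable
\[Y_{j,k}=Q_{j+k}-S_j=J_{j+k}+S_{j+k}-S_j\]
is $\F_j$-measurable, and it bounds the sales during $(j,j+k]$. Hence
\[K_t-K_j\geq\max_k(D_{j+1}+\cdots+D_{j+k}-Y_{j,k})^+.\]
Independence and Jensen's inequality yield $\e[K_t-K_j;\tau_t=m]\geq\phi_m(\e Y_j)$, where $Y_j=(Y_{j,k})_k$. Moreover, $\e[K_j;\tau_t=m]=\p(\tau=m)\e K_j$. Summing over $m$ we obtain
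\[\sum_{m\leq N}\p(\tau=m)\,\e(K_t-K_{t-m})\geq\sum_{m\leq N}\phi_m(\e Y_{t-m}).\]

Now average over $t=N,\ldots,T$. The increments of $\e K_t$ and $\e S_t$ lie in $[0,\mu]$. So the average of the left side tends to $\ell\,\e\tau$, and the average of $\e Y_{t-m,k}$ has upper limit at most $z+kr$. By convexity and monotonicity, the average of the right side has lower limit at least $\sum_m\phi_m((z+kr)_k)$. This equals $\e(G_\tau-z)^+$.
\end{proof}

For $k\leq n$ the variable $G_k$ has the law of $P_k$. So the choice $\tau=k$ gives
\begin{equation}\label{eq:window}
\e(P_k-z)^+\leq k\ell,\qquad 0\leq k\leq n.
\end{equation}
Since $M_k^+\leq P_k$, it follows that
\begin{equation}\label{eq:simple}
\e M_k^+\leq\e P_k\leq z+k\ell,\qquad 0\leq k\leq n.
\end{equation}
In particular $\OPT\geq\min(h,p)\,\e M_1^+>0$, and this bound does not depend on $L$.

\subsection{An upper bound for the PIL policy}
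Fix $\ell\in[0,\mu]$ and $B,F\geq0$. Define
\begin{equation}\label{eq:R}
R_T=\max\sum_i\Big(X(s_i,t_i]-B-F\Big\lceil\frac{t_i-s_i}{n}\Big\rceil\Big),
\end{equation}
where the maximum is over all families, possibly empty, of disjoint intervals $(s_i,t_i]\subset(0,T]$ of length at least $n$. In words, we collect the increments of the walk over intervals of our choice. We pay $B$ for each interval, and $F$ for each stretch of up to $n$ periods in it.

\begin{lem}\label{lem:upper}
Let $g=\e(P_L-B)^+$ and
\begin{equation}\label{eq:level}
U=r+B+F+g-L\ell.
\end{equation}
Then $U\geq0$ and $\lambda(U)\leq\limsup_{T\to\infty}\e R_T/T$.
\end{lem}

The point of the lemma is that the nested conditional expectations of~(\ref{eq:K}) have disappeared. Their only trace is the constant $g$.

\begin{proof}
We have $B+g\geq\e P_L\geq L\ell$, and so $U\geq0$. For the PIL policy with this level put
\[b_j=\e[K_{j+L}\,|\,\F_j]-g,\qquad j\geq0.\]
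Since $U-\mu+n\ell=B+F+g$, the recursion~(\ref{eq:K}) reads
\begin{equation}\label{eq:Kb}
K_t=\max\{K_{t-1},\ b_{t-n}+X(t-n,t]-B-F\},\qquad t\geq n.
\end{equation}
Let $j\geq L$. Using~(\ref{eq:Kb}) for $t=j+1,\ldots,j+L$ we find
\[K_{j+L}=\max\Big\{K_j,\ \max_{j-L\leq i<j}\big(b_i+X(i,j]+X(j,i+n]-B-F\big)\Big\}.\]
Here $X(j,i+n]-B$ is at most $(\max_{k\leq L}X(j,j+k]-B)^+$. The latter variable is non-negative, is independent of $\F_j$, and has mean $g$. All the other terms are $\F_j$-measurable. Conditioning on $\F_j$ therefore gives
\begin{equation}\label{eq:b}
b_j\leq\max\Big\{K_j,\ \max_{j-L\leq i<j}\big(b_i+X(i,j]-F\big)\Big\},\qquad j\geq L.
\end{equation}

Put $\zeta=\max(K_L,b_0,\ldots,b_{L-1})$, which is integrable. It suffices to show that $K_t\leq\zeta+R_t$ a.s. This is clear for $t\leq L$, and we continue by induction. Let $t\geq n$. Apply~(\ref{eq:b}) repeatedly, starting from $j=t-n$, until either the maximum is attained by $K_j$ or the index drops below $L$. If this takes $m$ steps and ends at the index $s$, then $0\leq t-n-s\leq mL$ and
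\[b_{t-n}\leq\max(K_s,\zeta)+X(s,t-n]-mF.\]
As $m+1\geq\lceil(t-s)/n\rceil$, the second term in~(\ref{eq:Kb}) is at most
\[\zeta+R_s+X(s,t]-B-F\lceil(t-s)/n\rceil\leq\zeta+R_t.\]
The first term is at most $\zeta+R_{t-1}\leq\zeta+R_t$, and the induction is complete.
\end{proof}

\subsection{The factor two}\label{sec:two}
A suitable choice of $B$ and $F$ now gives a PIL policy with at most twice the stock and at most twice the lost sales of any given policy.

\begin{thm}\label{thm:two}
For every demand distribution with a finite mean, every $L\geq0$ and all $h,p>0$,
\[\PIL\leq2\,\OPT.\]
\end{thm}

\begin{proof}
Take a policy of finite cost, and let $z,\ell$ be as in Lemma~\ref{lem:lower}. Apply Lemma~\ref{lem:upper} with this $\ell$, with $B=z$ and with $F=(z-\ell)^+$. By~(\ref{eq:window}) we have $g\leq L\ell$, and so~(\ref{eq:cost}) and~(\ref{eq:level}) give
\begin{equation}\label{eq:two_cost}
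C_U\leq h\big(z+F-\ell+\lambda(U)\big)+p\lambda(U).
\end{equation}
We show that $\lambda(U)\leq\ell+\min(z,\ell)$. Since $F+\min(z,\ell)=z$, the right side of~(\ref{eq:two_cost}) is then at most $2hz+2p\ell$, as required.

Suppose that $z\leq\ell$. Clearly $R_T\leq\sum_{t\leq T}(D_t-r)^+$, and so $\lambda(U)\leq\e P_1\leq z+\ell$ by~(\ref{eq:simple}).

Suppose that $z>\ell$. To each positive multiple $c$ of $n$ attach the non-negative weight
\[\xi_c=\Big(\max_{0\leq k\leq n}X(c-k,c]-z\Big)^++\Big(\max_{0\leq k\leq L}X(c,c+k]-z\Big)^++\ell.\]
According to~(\ref{eq:window}) its mean is at most $n\ell+L\ell+\ell=2n\ell$. An interval $(s,t]$ of length at least $n$ contains multiples $c_1<\cdots<c_m$ of $n$, where $1\leq m\leq\lceil(t-s)/n\rceil$. They cut it into $m$ parts of length at most $n$ which end at $c_1,\ldots,c_m$, and a last part $(c_m,t]$ of length at most $L$. Hence
\[X(s,t]-B-F\Big\lceil\frac{t-s}n\Big\rceil\leq X(s,t]-(m+1)z+m\ell\leq\xi_{c_1}+\cdots+\xi_{c_m}.\]
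Disjoint intervals use different weights, and so $R_T\leq\sum_{c\leq T}\xi_c$. It follows that $\e R_T\leq2\ell T$ and $\lambda(U)\leq2\ell$.
\end{proof}

\section{Asymptotic optimality}\label{sec:asymptotic}
The proof of Theorem~\ref{thm:two} uses both fees in~(\ref{eq:R}). In each of the extreme regimes one of them can be dropped. For long lead times we take $F=0$, and $R_T$ is then controlled by a random walk with two reflecting barriers. For large penalties we take $B=0$, and a threshold rule then collects about as much as the best choice of intervals.

\subsection{The main result}
Put $v_L=\e\max_{0\leq k\leq L}M_k$, which is finite and does not depend on the costs.

\begin{thm}\label{thm:main}
Fix $h>0$ and a demand distribution with a finite mean.
\begin{enumerate}
\item[(i)] For every $p>0$ there exist $A,c>0$ such that for all $L$
\[\PIL-\OPT\leq Ae^{-cL}.\]
\item[(ii)] For all $L$ and $p$,
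\begin{equation}\label{eq:penalty}
\PIL\leq\Big(1+\frac{hL}{p}\Big)\OPT+2hv_L.
\end{equation}
Moreover, $\PIL/\OPT\to1$ as $p\to\infty$ with $L$ fixed.
\item[(iii)] Assume in addition that $D$ has a finite variance. Then there exist $A,c>0$, depending only on the law of $D$, such that for all $L$ and all $p\geq h$
\begin{equation}\label{eq:joint}
\PIL/\OPT\leq1+Ae^{-chL/p}.
\end{equation}
Furthermore, $\PIL/\OPT\to1$ along every sequence of pairs $(L,p)$ with $p/(L+1)\to\infty$.
\end{enumerate}
\end{thm}

Recall that $\OPT$ is bounded away from $0$ uniformly in $L$. So (i) implies that $\PIL/\OPT\to1$ as $L\to\infty$, which was proved in~\cite{vja} for exponential demand. Parts (i) and (ii) cover lattice demand, demand with infinite variance, and tails which are irregular in any way.

\begin{rem}
When $p$ and $hL$ are large and of the same order we claim nothing beyond Theorem~\ref{thm:two}. We do not know the best constant in that theorem, and the numerical results of~\cite{vja} suggest that it is much closer to $1$.
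\end{rem}

\subsection{Proof}
In the next two lemmas $z$ and $\ell$ are the numbers which Lemma~\ref{lem:lower} attaches to some policy of finite cost, and $r=\mu-\ell$. We begin with long lead times.

\begin{lem}\label{lem:long}
Let $L\geq1$, $\beta>0$ and $\e e^{\beta(r-D)}\leq\gamma<1$. Then
\[\PIL\leq hz+p\ell+\frac{h/\beta+(h+p)\ell}{\gamma^{-L/2}-1}.\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:upper} with $F=0$ and with $B$ defined by $e^{\beta B}=\gamma^{-L/2}$. By~(\ref{eq:crossing}) we have $R_T\leq V_T^-$, and so~(\ref{eq:rate}) gives
\[\lambda(U)\leq\ell+\frac{\ell}{\gamma^{-L/2}-1}.\]
Next, $B+g=\e P_L+\e(B-P_L)^+$. Using~(\ref{eq:simple}) and $x^+\leq e^{\beta x}/\beta$ we get
\[U-r\leq z+\e(B-X(0,L])^+\leq z+\frac{e^{\beta B}\gamma^L}{\beta}=z+\frac{\gamma^{L/2}}{\beta}.\]
Insert these two estimates into~(\ref{eq:cost}).
\end{proof}

The second lemma compares a choice made with full knowledge of the path to a stopping rule. As in the proof of the prophet inequality by Samuel-Cahn~\cite{samuel_cahn}, the rule uses a single threshold. It is set so high that each stop pays for the expected further rise of the walk.

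\begin{lem}\label{lem:penalty}
We have $\PIL\leq hz+p\ell+hL\ell+2hv_L$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:upper} with $B=0$, so that $g=\e P_L$, and with $F=z+g$. Since $g\leq L\ell+v_L$, the level satisfies
\[U=r+z+2g-L\ell\leq r+z+L\ell+2v_L.\]
In view of~(\ref{eq:cost}) it is enough to prove that $\lambda(U)\leq\ell$.

Fix an integer $N\geq1$, and let $\tau$ be the smaller of $N$ and the first $m\geq1$ with $G_m>F$. Restarting this rule after each stop cuts the time axis into i.i.d.\ blocks $(\sigma_{i-1},\sigma_i]$, where $\sigma_0=0$. Let $\Gamma_i$ be the copy of $G_\tau$ which belongs to block $i$, and put
\[\Pi_i=\max_{0\leq k\leq L}X(\sigma_i,\sigma_i+k].\]
By the strong Markov property $\e\Pi_i=g$.

Every interval $(s_i,t_i]$ in~(\ref{eq:R}) can be cut into $\lceil(t_i-s_i)/n\rceil$ pieces of length at most $n$. Hence $R_T$ is bounded by a sum of terms $X(s,t]-F$ over disjoint pieces $(s,t]\subset(0,T]$ with $t-s\leq n$ and $X(s,t]>F$. Consider such a piece, and let $\sigma_{i-1}\leq s<\sigma_i$. Then $t\geq\sigma_i$, for otherwise the rule would have stopped by time $t$. Thus the piece contains $\sigma_i$, and $X(s,t]\leq\Gamma_i+\Pi_i$. Different pieces have different $i$, and therefore
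\[R_T\leq\sum_{i=1}^{\nu}\big((\Gamma_i-F)^++\Pi_i\big),\qquad\nu=\min\{i:\sigma_i\geq T\}.\]
The event $\{i\leq\nu\}=\{\sigma_{i-1}<T\}$ is independent of the $i$th summand. Also $\e\nu\,\e\tau\leq T+N$ by Wald's identity. Consequently
\begin{equation}\label{eq:renewal}
\lambda(U)\leq\frac{\e(G_\tau-F)^++g}{\e\tau}.
\end{equation}

On the other hand,~(\ref{eq:stopping}) and $F=z+g$ show that
\[\ell\,\e\tau\geq\e(G_\tau-z)^+\geq\e(G_\tau-F)^++g\,\p(G_\tau>F).\]
So the right side of~(\ref{eq:renewal}) is at most $\ell+g\,\p(G_\tau\leq F)/\e\tau$. If $G_\tau\leq F$ then $\tau=N$, whence $\lambda(U)\leq\ell+g/N$. It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) It suffices to consider policies of cost at most $p\mu$, and for these $z\leq p\mu/h$. As $D$ is not constant, $\e M_k^+=\e|M_k|/2\to\infty$. Choose $k$ with $\e M_k^+\geq p\mu/h+1$. If $L\geq k$, then~(\ref{eq:simple}) forces $\ell\geq1/k$. The variable $\mu-1/k-D$ is bounded from above and has a negative mean, so that $\gamma=\e e^{\beta(\mu-1/k-D)}<1$ for some $\beta>0$. Lemma~\ref{lem:long} now yields
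\[\PIL\leq\OPT+\frac{h/\beta+(h+p)\mu}{\gamma^{-L/2}-1},\qquad L\geq k.\]
The remaining values of $L$ are covered by $\PIL\leq C_0=p\mu$.

(ii) Inequality~(\ref{eq:penalty}) follows from Lemma~\ref{lem:penalty}, because $\ell\leq C(\pi)/p$. Fix $L$, and let $d\leq\infty$ be the essential supremum of $D$. By~(\ref{eq:window}),
\begin{equation}\label{eq:tail}
\e(M_n-z)^+\leq n\ell.
\end{equation}
Consider policies whose costs stay bounded along a sequence $p\to\infty$. Then $\ell\to0$, and so every limit point of $z$ is at least $n(d-\mu)$. This shows that
\[\liminf_{p\to\infty}\OPT\geq hn(d-\mu).\]
If $d=\infty$, then $\OPT\to\infty$ and the claim follows from~(\ref{eq:penalty}). If $d<\infty$, take $U=\mu+n(d-\mu)$. By~(\ref{eq:K}) no demand is ever lost, and hence $\PIL\leq hn(d-\mu)$.

(iii) By scaling the costs we may assume that $h=1$. Below, $a_1,\ldots,a_4$ are positive constants which depend only on the law of $D$. Let $p\geq1$. By~(\ref{eq:constant}) the constant order $\mu-\mu/\sqrt p$ costs at most $a_1\sqrt p$. So it suffices to consider policies of at most this cost, and for these $z\leq a_1\sqrt p$. By the central limit theorem $\e M_k^+\geq a_2\sqrt k$ for all $k\geq1$. Take
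\[k=\lceil(2a_1/a_2)^2p\rceil\leq a_3p.\]
If $L\geq a_3p$, then~(\ref{eq:simple}) gives $k\ell\geq a_1\sqrt p$, and hence $p\ell^2\geq a_4$.

Write $\mu_2=\e D^2$ and put $\beta=\ell/\mu_2$. Since $e^{-x}\leq1-x+x^2/2$ for $x\geq0$,
\[\e e^{\beta(r-D)}\leq\exp(-\beta\ell+\beta^2\mu_2/2)\leq\exp\Big(-\frac{a_4}{2\mu_2p}\Big).\]
Moreover, $1/\beta+(1+p)\ell\leq(\mu_2/a_4+2)\,p\ell$. With $c=a_4/(4\mu_2)$, Lemma~\ref{lem:long} shows that
\[\frac{\PIL}{\OPT}\leq1+\frac{\mu_2/a_4+2}{e^{cL/p}-1},\qquad L\geq a_3p.\]
This proves~(\ref{eq:joint}) in this range. For $L<a_3p$ it follows from Theorem~\ref{thm:two}, provided that $A\geq e^{ca_3}$.

Finally, let $p/n\to\infty$. Passing to subsequences and using (ii), we may assume that $L\to\infty$. By Doob's inequality $v_L\leq2\sqrt{L\,{\rm Var}(D)}$. So in view of~(\ref{eq:penalty}) we only need that $\OPT/\sqrt n\to\infty$. Suppose, on the contrary, that along a subsequence there are policies of cost at most $a\sqrt n$ for some fixed $a$. Then $z\leq a\sqrt n$ and $\ell\leq a\sqrt n/p$, and~(\ref{eq:tail}) gives
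\[\e(M_n/\sqrt n-a)^+\leq an/p\to0.\]
This contradicts the central limit theorem.
\end{proof}

\subsection{On the result of van Jaarsveld and Arts~\cite{vja}}
For exponential demand it is shown in~\cite{vja} that, at every lead time, the best PIL policy is at least as good as every constant order. Asymptotic optimality is then inherited from constant orders. One might hope to obtain Theorem~\ref{thm:main}(i) in the same way, but the dominance fails already for three-point demand.

\begin{prop}
Let $L\geq1$ and let $D$ be uniform on $\{0,1,N\}$. If $N$ is large enough, then there exist $h,p>0$ for which the constant order $q_t=1$ costs strictly less than $\PIL$.
\end{prop}

The reason is that the constant order serves every unit demand. A PIL policy with the same mean stock varies its orders, and so it sometimes fails to do so.

\begin{proof}
Let $N\geq3$, so that $\mu>1$. The constant order costs $hy+p(\mu-1)$, where $y$ is given by~(\ref{eq:constant}) with $r=1$. As $N\to\infty$, the number $y$ decreases to $\sum_{k\geq1}(2/3)^k/2=1$. Consider the PIL policy with level $U=1+y$. We claim that for large $N$
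\begin{equation}\label{eq:worse}
\lambda(U)>\mu-1.
\end{equation}

Suppose that this fails for arbitrarily large $N$. For each such $N$ write $\langle Z_t\rangle$ for the limit of $T^{-1}\sum_{t\leq T}\e Z_t$, taken along one subsequence on which all the averages below converge. Put $\eta=\langle(1-I_t)^+\rangle$. The mean stock is bounded, so that $\langle q_t\rangle$ equals the sales rate, and
\[1\leq\langle q_t\rangle=\langle\min(I_t,D_t)\rangle\leq\frac{1-\eta+U}{3}.\]
As $U\to2$, we conclude that $\eta\to0$ and $\langle q_t\rangle\to1$ when $N\to\infty$. If $D_{t-1}=N$ and $I_{t-1}\leq N$, then $I_t=q_t$. Since $L\geq1$, the demand $D_{t-1}$ is independent of $q_t$, and therefore
\[\tfrac13\langle(1-q_t)^+\rangle\leq\eta+U/N.\]
It follows that $\langle|q_t-1|\rangle\to0$.

Now let $t>n$ and condition on $\F_{t-n-1}$, which determines $I_{t-n}$ and $q_1,\ldots,q_{t-1}$. Changing $D_{t-n}$ from $1$ to $0$ raises $J_{t-n}$ by $\min(I_{t-n},1)$. This never lowers $J_{t-1}$, and it raises $J_{t-1}$ by the same amount if the next $L$ demands vanish. So the two corresponding values of $q_t$ differ by at least $3^{-L}\min(I_{t-n},1)$. Each occurs with conditional probability $1/3$, whence
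\[\langle|q_t-1|\rangle\geq3^{-n}(1-\eta).\]
This contradiction proves~(\ref{eq:worse}).

Let $-\kappa$ be the slope of a supporting line of the convex function $\lambda$ at $U$. We have $\kappa>0$, because $\lambda(U)>0$ while $\lambda$ vanishes at large levels by~(\ref{eq:K}). Also $\kappa U\leq\lambda(0)-\lambda(U)<1$, so that $\kappa<1$. Take $h=\kappa$ and $p=1-\kappa$. Then $U$ minimizes~(\ref{eq:cost}), and~(\ref{eq:worse}) gives
\[\PIL=h(U-\mu)+\lambda(U)>hy+p(\mu-1).\qedhere\]
\end{proof}

\end{document}
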